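# Optimal weights in the Herz-space multiplier theorem for Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park found the critical decay exponent for which a Herz condition on the localized kernels of a multiplier gives boundedness on $\dot F_p^{0,q}$. In many ranges his theorems need an extra power of decay. We replace that power by a weight and give a necessary and sufficient condition on the weight. The characterization covers all $p\ne q$, all integrability indices $u$ and all summability indices $t\le1$. It also covers $t>1$ outside one range, in which we find the critical power of the logarithm. It settles a case left open by Park and a question of Grafakos and Park.

## 1. Introduction

Let $\varphi$ be smooth, equal to $1$ on $\{1/2\le|\xi|\le2\}$ and supported in $\{1/4\le|\xi|\le4\}\subset\mathbb R^d$. Put
$$T_mF=(m\widehat F)^\vee,\qquad K_k=(m(2^k\cdot)\varphi)^\vee .$$
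Throughout, $0<p,q,u,t\le\infty$, $p\neq q$, and
$$r=\min(1,p,q),\quad \frac1\rho=\Big|\frac1p-\frac1q\Big|,\quad s_0=d\Big(\frac1r-\frac1u\Big)_+,\quad\frac1\tau=\Big(\frac1r-\frac1t\Big)_+ .$$

A *weight* is a sequence with $w(0)=1$ and $w(l)\le w(l+1)\le Cw(l)$. Write $v=1/w$. With $B_0=\{|x|\le2\}$ and $B_l=\{2^l<|x|\le2^{l+1}\}$ for $l\ge1$, define
$$\|K\|_{\mathcal H}=\big\|\big(w(l)2^{ls_0}\|K\|_{L^u(B_l)}\big)_{l\ge0}\big\|_{\ell^t},\qquad \mathcal K[m]=\sup_k\|K_k\|_{\mathcal H}.$$
Call $w$ *admissible* if $\|T_m\|_{\dot F_p^{0,q}\to\dot F_p^{0,q}}\lesssim\mathcal K[m]$ for all $m\in L^\infty$.

### Previous results

**Theorem A** (Park [P1, Theorems 2.2–2.5], extending Baernstein–Sawyer [BS]). *The weight $2^{\epsilon l}$ is admissible for every $\epsilon>0$. The weight $w\equiv1$ is admissible if $t\le r$ and either*

- *$r<1$ and $u>r$, or*
- *$r=1<u$, $1<p<\infty$ and $1/\rho<1/u'$.*

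Park proved that this is sharp among unweighted Herz conditions, except when $p=\infty$, $q<1$ and $u>q$. He left that case open.

**Theorem B.** *If $u=t\le r$ and $v\in\ell^\rho$, then $w$ is admissible.*

This is due to [BS] for $H^1$, to Seeger [S] for $p,q\ge1$ and $u=1$, and to Park [P1, Theorem 4.1] in general. Park also showed that the exponent $\rho$ cannot be increased.

Later, Grafakos–Slavíková [GS] and Grafakos–Park [GP] obtained Lorentz–Sobolev conditions of order $s>d|1/p-1/2|$, and Park [P2] obtained Sobolev conditions for $\dot F_p^{0,q}$. The paper [GP] records as open whether the condition $v\in\ell^2$ is optimal for $H^1$ multipliers localized in the weighted Besov space $B_2^{d/2,1}(w)$. Park [P3] proved the sharp bound $\log(e+|y|)^{1/\rho}$ for shifted Littlewood–Paley operators. Bai–Guo–Xu [BGX] treated Herz conditions on matrix-weighted Besov spaces.

To my knowledge, the weights previously known to be admissible are those obtained from Theorems A and B by embeddings.

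### New results

Consider the condition
$$\sum_{n\ge1}\big(n^\gamma v(n)\big)^\rho<\infty. \tag{$S_\gamma$}$$

**Theorem 1.** *In each range below, $w$ is admissible if and only if $v\in\ell^\tau$ and the further condition holds.*

| | Range | Further condition |
|---|---|---|
| (a) | $r<1$, $u>r$ | none |
| (b) | $u\le r$ | $(S_\gamma)$ with $\gamma=\big(\frac1{\min(1,p)}-\frac1t\big)_+$ |
| (c) | $r=1<u$, $p\in\{1,\infty\}$ | $(S_\gamma)$ with $\gamma=\big(1-\frac1t-\min(\frac1\rho,\frac1{u'})\big)_+$ |
| (d) | $r=1<u$, $1<p<\infty$, $\frac1\rho<\frac1{u'}$ | none |
| (e) | $r=1<u$, $1<p<\infty$, $\frac1\rho\ge\frac1{u'}$, $t\le1$ | $(S_\gamma)$ with $\gamma=-\frac1{u'}$ |

Only one range is missing from the table. There I obtain the critical power, but not a full characterization.

**Theorem 2.** *Let $r=1<u$, $1<p<\infty$, $1/\rho\ge1/u'$ and $t>1$. Put $\alpha_0=1/\rho+1/u-1/t$. Every admissible weight satisfies $v\in\ell^{t'}$ and $w(l)\gtrsim l^{\alpha_0}$. The weight $(1+l)^\alpha$ is admissible for every $\alpha>\alpha_0$.*

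The proof also yields a criterion outside the Herz scale.

**Theorem 3.** *Suppose $p>1$, or $p=1<q$. Let $\omega_m(n)=\sup_k\int_{|x|>2^n}|K_k|$ for $n\ge0$. Then*
$$\|T_m\|_{\dot F_p^{0,q}\to\dot F_p^{0,q}}\lesssim\sup_k\|K_k\|_{L^r}+\|\omega_m\|_{\ell^\rho}.$$

Sufficiency in (a) and (d) is Theorem A combined with Hölder's inequality. The main new points are these.

1. **Smaller weights.** In (e), Theorem A needs an exponential weight, and Theorem B allows $(1+l)^\alpha$ only for $\alpha>1/\rho$. The exact condition is $\alpha>1/\rho-1/u'$. On the line $1/\rho=1/u'$, the weight $\log(e+l)^\alpha$ is admissible exactly when $\alpha>1/\rho$. So a power of $\log\log|x|$ suffices there. This applies in particular to $L^p=\dot F_p^{0,2}$.

2. **Park's open case.** Let $p=\infty$, $q<1$ and $u>q$. By (a), $w\equiv1$ is admissible only if $t\le q$. The counterexample for $t=\infty$ satisfies every Herz condition with decay exponent $s<s_0$, so $s_0$ cannot be lowered.

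3. **The Grafakos–Park question.** Take $p=t=1$ and $q=u=2$. By Plancherel, $\|K\|_{\mathcal H}\approx\|\widehat K\|_{B_2^{d/2,1}(w)}$. By (c), the condition $\sum w(l)^{-2}<\infty$ is necessary as well as sufficient.

4. **Theorem 3 weakens the hypothesis of Theorem B.** That hypothesis gives $\omega_m\lesssim v$. For comparison, consider kernels made of bumps of mass $c_j$ in $B_{2^j}$. The tail condition of Theorem 3 is $(2^{j/\rho}c_j)\in\ell^\rho$. By Hölder's inequality, Theorem B requires $(2^{j/\rho}c_j)\in\ell^{\rho/(1+\rho)}$.

For sufficiency, the assumption $w(l+1)\le Cw(l)$ can be dropped. One replaces $v(l)$ by $\max_{j\le l}2^{j-l}v(j)$, which satisfies the same summability conditions.

## 2. A positive discrete model

Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$, and let $E_k$ be averaging over these cubes. Write $Q_0=[0,1)^d$ and $\langle g\rangle_P=|P|^{-1}\int_Pg$. Let $M$ be the Hardy–Littlewood maximal operator and $M_ag=M(|g|^a)^{1/a}$.

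We consider sequences $f=(f_k)_{k\in\mathbb Z}$ in which $f_k\ge0$ is constant on each cube of $\mathcal D_k$. For $q<\infty$ put
$$\mathcal Nf(x)=\sup_{\mu\in\mathbb Z,\ x\in P\in\mathcal D_\mu}\Big(\sum_{k\ge\mu}\langle f_k^q\rangle_P\Big)^{1/q}.$$
Set $\|f\|_{p,q}=\|f\|_{L^p(\ell^q)}$ for $p<\infty$, and $\|f\|_{\infty,q}=\|\mathcal Nf\|_\infty$. These are the Frazier–Jawerth sequence norms.

Let $\Pi_k$ be the Littlewood–Paley projections, chosen so that the symbol of $\Pi_0$ is nonnegative and equals $1$ on $\{0.9\le|\xi|\le1.1\}$. We use four standard facts. See [FJ, §§2, 3, 5], and also [P4] for (F1) with $p=\infty$ and [S] for (F3).

* **(F1)** If $f_k=\sup_Q|\Pi_kF|$ on each $Q\in\mathcal D_k$, then $\|f\|_{p,q}\approx\|F\|_{\dot F_p^{0,q}}$.
* **(F2)** If $\widehat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, then $\big\|\sum_{k,\nu}f_k(2^{-k}\nu)\psi(2^k\cdot-\nu)\big\|_{\dot F_p^{0,q}}\lesssim\|f\|_{p,q}$.
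* **(F3)** If $q<p$, then $\|f\|_{p,q}\lesssim\|\mathcal Nf\|_p$. This follows by duality from Carleson's inequality $\sum_k\int f_k^qg\le\int(\mathcal Nf)^qMg$.
* **(F4)** If $p,q\ge1$, then $\|f\|_{p,q}\approx\sup\{\sum_k\int f_kg_k:\|g\|_{p',q'}\le1\}$.

For $h_k:\mathbb Z^d\to[0,\infty)$ define
$$h_k\star g(x)=\sum_\nu h_k(\nu)g(x-2^{-k}\nu),\qquad S_hf=(h_k\star f_k)_k .$$
The scale in $\star$ is always that of the frequency index under discussion.

Put $A_0=\{0\}$ and $A_l=\{\nu\in\mathbb Z^d:2^{l-1}\le|\nu|_\infty<2^l\}$. Define $\|h_k\|_{\mathcal H}$ as before, with $\ell^u(A_l)$ in place of $L^u(B_l)$. Hölder's inequality gives
$$\|h_k\|_{\ell^r}\lesssim\|v\|_{\ell^\tau}\|h_k\|_{\mathcal H}.\tag{1}$$

Let $\mathbf C$ be the best constant in
$$\|S_hf\|_{p,q}\le\mathbf C\,\sup_k\|h_k\|_{\mathcal H}\,\|f\|_{p,q}.$$
By monotone convergence, it suffices to consider $h$ and $f$ with finitely many nonzero entries. If $p,q\ge1$, then (F4) shows that finiteness of $\mathbf C$ is unchanged under $(p,q)\mapsto(p',q')$. The conditions in Theorems 1 and 2 have the same symmetry.

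**Lemma 4.** *The weight $w$ is admissible if and only if $\mathbf C<\infty$. If $\mathbf C=\infty$, there is a single $m\in C^\infty(\mathbb R^d\setminus\{0\})$ with $\mathcal K[m]<\infty$ and $T_m$ unbounded. This $m$ is a bounded function if $v\in\ell^\tau$ or $r<\min(1,u)$.*

*Proof.* Fix $0<\varepsilon\le\min(1,u,t)$. Then $G\mapsto\||G|^{1/\varepsilon}\|_{\mathcal H}^\varepsilon$ is a norm. Since $w(l+1)\approx w(l)$, fixed dilations are bounded on $\mathcal H$, and translation by $y$ has norm $O((1+|y|)^{C})$. Hence, for large $A$,
$$\big\|\big(|G|^\varepsilon*(1+|\cdot|)^{-A}\big)^{1/\varepsilon}\big\|_{\mathcal H}\lesssim\|G\|_{\mathcal H}.\tag{2}$$
Also, $\|h_k\|_{\mathcal H}$ is comparable to the norm of the step function $\sum_\nu h_k(\nu)\chi_{\nu+Q_0}$.

Given $m$, set $h_k(\nu)=\sup_{|y-\nu|_\infty\le1}|K_k(y)|$. The standard submean inequality for band-limited functions says that, for all $\varepsilon,A>0$,
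$$h_k(\nu)^\varepsilon\lesssim\int|K_k(y)|^\varepsilon(1+|y-\nu|)^{-A}dy.\tag{3}$$
By (2), $\|h_k\|_{\mathcal H}\lesssim\|K_k\|_{\mathcal H}$. With $f$ as in (F1),
$$|\Pi_kT_mF(x)|\le\int|K_k(y)|f_k(x-2^{-k}y)\,dy\le h_k\star f_k(x).\tag{4}$$
Thus $\mathbf C<\infty$ implies admissibility.

Conversely, choose a Schwartz function $\eta\ge\chi_{Q_0}$ with $\widehat\eta$ supported in $\{|\xi|\le1/20\}$. Choose $\theta\in C_c^\infty(\{|\xi|<1/10\})$ equal to $1$ on that ball. Given $h$ and $f$, put $\psi(x)=\eta(x)e^{2\pi ix_1}$ and
$$m(\xi)=\sum_{k,\nu}h_k(\nu)e^{-2\pi i2^{-k}\nu\cdot\xi}\,\theta(2^{-k}\xi-e_1),\qquad F=\sum_{k,\nu}f_k(2^{-k}\nu)\psi(2^k\cdot-\nu).$$
There are fixed Schwartz functions $\theta_j$ such that
$$K_k=\sum_{|j|\le2}\sum_\nu h_{k+j}(\nu)\theta_j(\cdot-2^{-j}\nu).$$
So (2) gives $\mathcal K[m]\lesssim\sup_k\|h_k\|_{\mathcal H}$. Moreover,
$$|\Pi_kT_mF(x)|=\sum_\nu(h_k\star f_k)(2^{-k}\nu)\,\eta(2^kx-\nu)\ge h_k\star f_k(x).$$
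By (F2), $\|S_h\|\lesssim\|T_m\|$. Thus admissibility implies $\mathbf C<\infty$.

If $\mathbf C=\infty$, choose finite families $h^{(i)}$ with $\sup_k\|h_k^{(i)}\|_{\mathcal H}\le1$ and $\|S_{h^{(i)}}\|\ge i$. Shifting the index $k$ changes neither quantity. Place the families on disjoint ranges of $k$ and form $m$ from their union. Then $|m|\lesssim\sup_k\|h_k\|_{\ell^1}$. This is finite by (1) if $v\in\ell^\tau$. If $r<\min(1,u)$, it is finite because $\|h_k\|_{\ell^1(A_l)}$ decays geometrically in $l$. ∎

Since $v$ is nonincreasing, $(S_\gamma)$ is equivalent to
$$\big(2^{j(\gamma+1/\rho)}v(2^j)\big)_{j\ge0}\in\ell^\rho.\tag{5}$$
It is also unchanged if $v(n)$ is replaced by $v(cn)$ for a fixed positive integer $c$.

## 3. Sufficiency

Until §3.5 assume $q<p$. We start from the splitting used by Seeger and Park.

Let $h_k^{>n}$ be the restriction of $h_k$ to $|\nu|_\infty\ge2^n$. For $P\in\mathcal D_\mu$, $n\ge0$ and $k=\mu+n$, define
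$$R_{P,n}=\big\langle(h_k^{>n}\star f_k)^q\big\rangle_P^{1/q},\qquad\mathcal Rf(x)=\sup_{P\ni x}\Big(\sum_{n\ge0}R_{P,n}^q\Big)^{1/q}.$$
On $P$, the rest of $h_k$ only sees $f_k\chi_{3P}$, and it acts on $L^q$ with norm at most $\|h_k\|_{\ell^r}$. So (F3) and the maximal theorem give
$$\|S_hf\|_{p,q}\lesssim\sup_k\|h_k\|_{\ell^r}\|f\|_{p,q}+\|\mathcal Rf\|_p.\tag{6}$$
For $p=\infty$ the maximal theorem is replaced by the fact that $3P$ is a union of $3^d$ cubes of $\mathcal D_\mu$.

### 3.1. A tail estimate, and range (b) with $p>1$

**Proposition 5.** *Let $q<p$ and $p>1$, and put $\omega(n)=\sup_k\|h_k^{>n}\|_{\ell^1}$. Then $\|\mathcal Rf\|_p\lesssim\|\omega\|_{\ell^\rho}\|f\|_{p,q}$.*

*Proof.* If $p=\infty$, then $\rho=q$ and $R_{P,n}\le\omega(n)\|f_k\|_\infty\le\omega(n)\|f\|_{\infty,q}$, which suffices.

Let $p<\infty$, $a=\max(1,q)<p$ and $n_i=2^i-1$. Let $h_{k,j}$ be the restriction of $h_k$ to $2^{n_j}\le|\nu|_\infty<2^{n_{j+1}}$. Put $\alpha_j=2^{j/\rho}\omega(n_j)$. Since $\omega$ is nonincreasing, $\|\alpha\|_\rho\lesssim\|\omega\|_\rho$.

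The idea is to telescope the maximal function of $f_k$ over these blocks of scales. Define
$$G_{k,i}(x)=\sup_{R\ge2^{n_i-k}}\langle f_k^a\rangle_{x+[-R,R]^d}^{1/a},\qquad D_{k,i}=G_{k,i}-G_{k,i+1}\ge0,$$
and $\beta_i=(\sum_k\|D_{k,i}\|_p^p)^{1/p}$. Since $\sum_iD_{k,i}\le M_af_k$,
$$\|\beta\|_p^p\le\sum_k\|M_af_k\|_p^p\lesssim\|f\|_{p,q}^p.\tag{7}$$

Suppose $x\in P$ and $n_i\le n<n_{i+1}$. The side of $P$ is at least $2^{n_i-k}$. Jensen's inequality and Minkowski's inequality in $L^a(P)$ give
$$R_{P,n}\lesssim\sum_{j\ge i}h_{k,j}\star G_{k,i}(x).$$
In the $j$-th term write $G_{k,i}=G_{k,j+1}+\sum_{i\le i'\le j}D_{k,i'}$. For $|y|_\infty\le2^{n_{j+1}-k}$ we have $G_{k,j+1}(x-y)\lesssim M_af_k(x)$. Therefore
$$R_{P,n}\lesssim\omega(n_i)M_af_k(x)+Z_{k,i}(x),\qquad Z_{k,i}=\sum_{i\le i'\le j}h_{k,j}\star D_{k,i'} .$$

Apply Hölder's inequality over all $n$ to the first term. Apply it over the $2^i$ values of $n$ in each block to the second. This gives
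$$(\mathcal Rf)^q\lesssim\|\alpha\|_\rho^q\Big(\sum_k(M_af_k)^p\Big)^{q/p}+\sum_i2^{iq/\rho}\Big(\sum_kZ_{k,i}^p\Big)^{q/p}.\tag{8}$$

For a sequence $c$ put $\tilde c_i=\sum_{j\ge i}2^{-(j-i)/(2\rho)}c_j$. The map $c\mapsto\tilde c$ is bounded on every $\ell^s$, $s>0$. By Young's inequality,
$$2^{i/\rho}\Big(\sum_k\|Z_{k,i}\|_p^p\Big)^{1/p}\le\sum_{i\le i'\le j}2^{-(j-i)/\rho}\alpha_j\beta_{i'}\le\tilde\alpha_i\tilde\beta_i .$$
Since $1/q=1/\rho+1/p$, we have $\|\tilde\alpha\tilde\beta\|_q\lesssim\|\alpha\|_\rho\|\beta\|_p$. Taking the $L^{p/q}$ norm in (8) and using (7) finishes the proof. ∎

From now on normalize $\sup_k\|h_k\|_{\mathcal H}\le1$. In range (b) with $p>1$, we have $u\le1$ and $\gamma=(1-1/t)_+$. Hölder's inequality on each block $2^j\le l<2^{j+1}$ gives
$$\omega(n_i)\le\sum_{j\ge i}2^{j\gamma}v(2^j).$$
By (5), $\omega\in\ell^\rho$. Then (1), (6) and Proposition 5 give $\mathbf C<\infty$.

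### 3.2. Range (b) with $q<p\le1$

Here the argument for Theorem B suffices. Put $v_1=v$ if $t\le p$, and $v_1=v^{\tau/\rho}$ if $t>p$. In both cases $v_1\in\ell^\rho$.

Let $h_k'=h_k/v_1(l)$ on $A_l$. Then $\|h_k'\|_{\ell^p}\lesssim1$. This is immediate for $t\le p$. For $t>p$ it follows from Hölder's inequality, since $1/p-1/t=1/\tau-1/\rho$ and $v\in\ell^\tau$.

As $h_k^{>n}\le v_1(n)h_k'$, Hölder's inequality in $n$ gives
$$\mathcal Rf\le\|v_1\|_\rho\,M_q\Big[\Big(\sum_k(h_k'\star f_k)^p\Big)^{1/p}\Big].$$
Hence $\|\mathcal Rf\|_p^p\lesssim\sum_k\|f_k\|_p^p\le\|f\|_{p,q}^p$, and $\mathbf C<\infty$ by (1) and (6).

### 3.3. Range (c) with $p=\infty$

Now $\rho=q\ge1$. Put $\kappa=\max(q,u')$, so that $\gamma=(1/\tau-1/\kappa)_+$. Normalize $\|f\|_{\infty,q}=1$, which gives $f_k\le1$. By dilation, assume $P\in\mathcal D_0$, so $k=n$.

For $j\ge1$ let $\lambda_{n,j}$ be the average of $f_n^q$ over $P+[-2^j,2^j]^d$. This set is a union of unit dyadic cubes, so
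$$\sum_{n\ge0}\lambda_{n,j}\le1.\tag{9}$$

Put $\Phi_n(\nu)=\|f_n\|_{L^q(P-2^{-n}\nu)}\le1$. Each point lies in $2^{nd}$ of the cubes $P-2^{-n}\nu$. Hence
$$\sum_{A_{n+j}}\Phi_n^\kappa\le\sum_{A_{n+j}}\Phi_n^q\lesssim2^{(n+j)d}\lambda_{n,j}.$$
Apply Minkowski's inequality, then Hölder's inequality in $\nu$ (using $u'\le\kappa$), then Hölder's inequality in $j$:
$$R_{P,n}\le\sum_{j\ge1}\sum_{A_{n+j}}h_n\Phi_n\lesssim O_n:=\big\|\big(v(n+j)\lambda_{n,j}^{1/\kappa}\big)_{j\ge1}\big\|_{\ell^\tau}.$$
It remains to show $\|O\|_{\ell^q}\lesssim1$.

If $\kappa=q$, then $v(n+j)\le v(j)$, Minkowski's inequality and (9) give $\|O\|_q\le\|v\|_{\min(\tau,q)}$. This is finite because $v\in\ell^\tau$ and $(S_\gamma)$ holds with $\gamma\ge0$.

Let $\kappa>q$. For $2^i\le n+1<2^{i+1}$, split the indices $j$ into blocks $2^{i'}\le n+j<2^{i'+1}$ with $i'\ge i$. Since $\tau\ge1$,
$$O_n\le\sum_{i'\ge i}2^{i'\gamma}v(2^{i'})\Big(\sum_{j<2^{i'+1}}\lambda_{n,j}\Big)^{1/\kappa}.$$
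By Hölder's inequality and (9),
$$\Big(\sum_{2^i\le n+1<2^{i+1}}O_n^q\Big)^{1/q}\lesssim\sum_{i'\ge i}2^{-(i'-i)(1/q-1/\kappa)}\,2^{i'(\gamma+1/q)}v(2^{i'}).$$
The right side is in $\ell^q$ as a sequence in $i$, by (5). Thus $\mathbf C<\infty$.

### 3.4. Range (e)

Fix $1<b<\infty$. Call $H:\mathbb Z^d\to[0,\infty)$ an *$l$-bump* if it is supported in $|\nu|_\infty<2^l$ and $\|H\|_{\ell^{b'}}\le2^{-ld/b}$.

**Lemma 6.** *Let $1<\sigma<\infty$, and let $N\ge1$ be an integer. Suppose $H_k$ is an $l_k$-bump with $l_k\le N$. Then $\mathcal Mg=\sup_kH_k\star E_k|g|$ satisfies*
$$\|\mathcal Mg\|_\sigma^\sigma\lesssim\Big(\sum_{n=1}^Nn^{-\sigma/b}\Big)\|g\|_\sigma^\sigma .$$

*Proof.* Let $g\ge0$. Hölder's inequality gives $\mathcal Mg\lesssim M_bg$. So $\mathcal M$ is bounded on $L^\infty$ and of weak type $(b,b)$, uniformly in $N$. We claim that also
$$|\{\mathcal Mg>\lambda\}|\lesssim N^{1/b'}\|g\|_1/\lambda.\tag{10}$$

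Split $H_k$ at height $2^{-l_kd}N^{1/b'}$. The low parts contribute at most $CN^{1/b'}Mg$, which satisfies (10). The high parts $H_k'$ satisfy $\|H_k'\|_{\ell^1}\le N^{-1/b}$ by Chebyshev's inequality. We treat them by the classical argument for shifted maximal functions.

Let $Q\in\mathcal D_{k_Q}$ run over the maximal dyadic cubes with $\langle g\rangle_Q>N^{1/b}\lambda$. Then $|\bigcup3Q|\lesssim\|g\|_1/\lambda$, and
$$E_kg\le N^{1/b}\lambda+\sum_{k_Q\le k}E_k(g\chi_Q).$$
If $k\ge k_Q+N$, then $H_k'\star E_k(g\chi_Q)$ vanishes outside $3Q$. So outside $\bigcup3Q$,
$$\sup_kH_k'\star E_kg\le\lambda+\sum_Q\ \sum_{k_Q\le k<k_Q+N}H_k'\star E_k(g\chi_Q).$$
The double sum has $L^1$ norm at most $N^{1-1/b}\|g\|_1$. This proves (10).

Now split $g$ at the heights $\lambda$ and $N^{1/b}\lambda$. The three bounds give
$$|\{\mathcal Mg>C\lambda\}|\lesssim\lambda^{-b}\int_{\lambda<g\le N^{1/b}\lambda}g^b+\frac{N^{1/b'}}\lambda\int_{g>N^{1/b}\lambda}g .$$
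Integrating against $\lambda^{\sigma-1}d\lambda$ yields
$$\|\mathcal Mg\|_\sigma^\sigma\lesssim\Big(\int_1^Ny^{-\sigma/b}dy+N^{1-\sigma/b}\Big)\|g\|_\sigma^\sigma .$$
Both terms in the bracket are at most $\sum_{n\le N}n^{-\sigma/b}$. ∎

In range (e) with $q<p$ we have $1\le q<\rho\le u'<\infty$. Take $b=u'/q$ and $\sigma=\rho/q=(p/q)'$. Since $t\le1$, we can write
$$h_k=\sum_l\theta_{k,l}\,v(l)\,2^{-ld}\psi_{k,l},\qquad\theta_{k,l}\ge0,\quad\sum_l\theta_{k,l}\le1,$$
where $\psi_{k,l}\ge0$ is supported in $A_l$ and $\sum_\nu\psi_{k,l}(\nu)^u\le2^{ld}$.

Then $H_{k,l}=2^{-ld}\psi_{k,l}^{u/b'}$ is an $l$-bump. Because $u/q'+u/(b'q)=1$, the inequalities of Hölder and Jensen give
$$(h_k\star f_k)^q\le\sum_l\theta_{k,l}\,v(l)^q\,H_{k,l}\star f_k^q .$$

Fix $g\ge0$ with $\|g\|_\sigma=1$. For each $k$, among the finitely many $l$ that occur, choose $l_k$ maximizing $v(l)^q\int(H_{k,l}\star f_k^q)g$. Put $H_k(\nu)=H_{k,l_k}(-\nu)$. Then
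$$\int\sum_k(h_k\star f_k)^qg\le\int\sum_kf_k^q\,v(l_k)^q\,H_k\star E_kg\le\|f\|_{p,q}^q\|W\|_\sigma,$$
where $W=\sup_kv(l_k)^qH_k\star E_kg$.

For $j\ge0$, group together the $k$ with $2^{-j-1}<v(l_k)\le2^{-j}$. Let $N_j$ be the maximum of $1$ and the $l_k$ in this group. If $2\le n\le N_j$, then $2^{-j}<2v(n)$. Lemma 6 therefore gives
$$\|W\|_\sigma^\sigma\lesssim\sum_j2^{-j\rho}\sum_{n\le N_j}n^{-\rho/u'}\lesssim1+\sum_{n\ge2}n^{-\rho/u'}v(n)^\rho<\infty .$$
Hence $\mathbf C<\infty$.

### 3.5. The case $p<q$, and Theorem 3

If $1\le p<q$, sufficiency in (b), (c) and (e) follows by duality.

If $p<1$ and $p<q$, only (b) remains. Use
$$(h_k\star f_k)^p\le h_k^p\star f_k^p,\qquad\|f\|_{p,q}^p=\|(f_k^p)\|_{1,q/p}.$$
This reduces the problem to (b) with parameters $(1,q/p,u/p,t/p)$ and weight $w^p$. The exponents $\tau,\rho,\gamma$ become $\tau/p,\rho/p,p\gamma$, so the conditions are unchanged.

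In (a) and (d), Hölder's inequality and $v\in\ell^\tau$ reduce the problem to $w\equiv1$ and $t=r$, which is Theorem A. This proves sufficiency in Theorem 1.

*Proof of Theorem 3.* By (6), Proposition 5 and duality,
$$\|S_h\|\lesssim\sup_k\|h_k\|_{\ell^r}+\|\omega\|_\rho$$
in the stated range. For the $h_k$ in (3) we have
$$\|K_k\|_1\le\|h_k\|_{\ell^1}\le\|h_k\|_{\ell^r}\lesssim\|K_k\|_r .$$
This also bounds $\omega(0)$. Taking $\varepsilon=1$ and $A=d+1$ in (3) gives
$$\omega(n)\lesssim\omega_m(n-1)+2^{-n}\sup_k\|K_k\|_1\qquad(n\ge1).$$
Now apply (4) and (F1). ∎

## 4. Necessity

Assume $\mathbf C<\infty$. We repeatedly use the converse of Hölder's inequality: if $\|\beta c\|_{\min(p,q)}\lesssim\|\beta\|_{\max(p,q)}$ for all finitely supported $\beta\ge0$, then $c\in\ell^\rho$.

### 4.1. The condition $v\in\ell^\tau$

This step works for all parameters. We show that
$$\|h\|_{\ell^r}\lesssim\mathbf C\|h\|_{\mathcal H}\tag{11}$$
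for every finitely supported $h\ge0$ on $\mathbb Z^d$.

If $r=1$, take $h_0=h$ and let $f_0$ be the indicator of a large cube. If $r=p<1$, take $h_0=h$ and $f_0=\chi_{Q_0}$. Both tests give (11).

Let $r=q<p\le\infty$. For $p<\infty$, a necessary condition of this kind is due to Christ and Seeger [CS]. The following test also covers $p=\infty$.

Choose an integer $a\ge1$ such that $h$ is supported in $|\nu|_\infty<L/2$, where $L=2^a$. For $k\in\{a,2a,\dots,L^da\}$, let $h_k=h$, and let $f_k$ be the indicator of
$$3Q_0\cap2^{-k}(L\mathbb Z^d+Q_0).$$
All other $h_k$ and $f_k$ are zero.

For $P\in\mathcal D_\mu$ and $k\ge\mu+a$ we have $\langle f_k\rangle_P\le L^{-d}$. At most one of the chosen $k$ lies in $[\mu,\mu+a)$. Thus $\sum_{k\ge\mu}\langle f_k^q\rangle_P\le2$. Dyadic cubes of side at most $1$ are contained in $3Q_0$ or disjoint from it, and larger ones are unions of unit cubes. Hence $(\mathcal Nf)^q\le2M\chi_{3Q_0}$. By (F3), $\|f\|_{p,q}\lesssim1$ uniformly in $L$.

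The translates of $f_k$ occurring in $h_k\star f_k$ are disjoint, and each occupies a fraction $L^{-d}$ of $Q_0$. Therefore
$$\|S_hf\|_{p,q}^q\ge\int_{Q_0}\sum_k(h_k\star f_k)^q=\|h\|_{\ell^q}^q .$$
This proves (11).

Now take $h$ on each $A_l$ to be constant if $u>r$, and a single point mass if $u\le r$. Then $\|h\|_{\ell^r(A_l)}\approx2^{ls_0}\|h\|_{\ell^u(A_l)}$. So (11) says that $\|c\|_r\lesssim\|wc\|_t$ for all finitely supported $c$. This means $v\in\ell^\tau$.

### 4.2. Range (b) with $q<p$ or $p\ge1$

By duality we may assume $q<p$. Let $\epsilon_j(z)$ be the $j$-th binary digit of an integer $z\ge0$. Fix an integer $L\ge1$ and put
$$\Omega=\{0\le z<2^{4L}:\epsilon_j(z)=0\text{ for }j=1,2,4,8,\dots\},\qquad y_n=\sum_{i\ge0}\epsilon_i(n)2^{2^i}\quad(1\le n\le L).$$
Then $y_n<2^{n+1}$. The sets $\Omega+y_n$ are pairwise disjoint, as their digits in positions $1,2,4,\dots$ show. Hence the sets $\Omega-y_n$ are pairwise disjoint too.

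Identify an integer $z$ with the cube $ze_1+Q_0$, and set $f_n=\beta_n\chi_{\Omega-y_n}$. Then $\|f\|_{p,q}\le|\Omega|^{1/p}\|\beta\|_p$.

Choose a set $J_n$ of integers in $(n,4n)$ that are not powers of two, with $\#J_n=n$ if $t>1$ and $\#J_n=1$ if $t\le1$. Define
$$h_n=(\#J_n)^{-1/t}v(5n)\sum_{j\in J_n}\delta_{2^n(y_n+2^j)e_1}.$$
The point masses lie in the distinct annuli $A_{n+j+1}$, and $n+j+1\le5n$. So $\|h_n\|_{\mathcal H}\le1$.

If $z\in\Omega$ and $\epsilon_j(z)=1$, then $z-2^j\in\Omega$. Thus, on the cube corresponding to $z\in\Omega$,
$$h_n\star f_n\ge\beta_n(\#J_n)^{-1/t}v(5n)\sum_{j\in J_n}\epsilon_j(z).$$
The last sum is at least $\#J_n/2$ on at least half of $\Omega$. Consequently,
$$\|S_hf\|_{p,q}\ge|\Omega|^{1/p}\Big(\sum_n\big\langle(h_n\star f_n)^q\big\rangle_\Omega\Big)^{1/q}\gtrsim|\Omega|^{1/p}\big\|\big(\beta_nn^{(1-1/t)_+}v(5n)\big)_{n\le L}\big\|_q .$$

Letting $L\to\infty$ gives $(S_\gamma)$ with $\gamma=(1-1/t)_+$. This is the required condition unless $q<p<1$ and $t>p$. In that case the required $\gamma$ satisfies $\gamma+1/\rho=1/\tau$, and $\tau<\rho$. Since $v\in\ell^\tau$ gives $(2^{j/\tau}v(2^j))\in\ell^\tau\subset\ell^\rho$, condition (5) holds.

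### 4.3. The other cases

By duality, it remains to treat $p<q$ in (c), in (e), and in (b) with $p<1$. Take $f_n=\beta_n\chi_{Q_0}$ for $n\ge1$, so that $\|f\|_{p,q}=\|\beta\|_q$.

For a finite set $Z\subset\mathbb Z^d$, let $\pi_{n,Z}$ be the uniform probability on $\mathbb Z^d\cap2^n(Z+Q_0)$. With $Q'=[1/2,1)^d$,
$$\pi_{n,Z}\star\chi_{Q_0}\ge2^{-d}(\#Z)^{-1}\chi_{Z+Q'}.\tag{12}$$
If $Z\subset A_{j+1}$ has nonnegative coordinates, then $\pi_{n,Z}$ is supported in $A_l$ with $l=n+j+1$. For $u>1$,
$$2^{ld/u'}\|\pi_{n,Z}\|_{\ell^u}=\big(2^{(j+1)d}/\#Z\big)^{1/u'}.\tag{13}$$

Given $n$, let $N$ be the power of two with $N\le n<2N$. For $N\le j<2N$ put
$$Z_j=\mathbb Z^d\cap\big([2^j,2^{j+1})\times[0,2^j)^{d-1}\big),\qquad Z_{j,n}=\{z\in Z_j:z_1\equiv n\ \mathrm{mod}\ N\}.$$
These sets have $2^{jd}$ and $2^{jd}/N$ elements. The $Z_j$ are pairwise disjoint, as are the $Z_{j,n}$. Also $n+j+1\le4N$. Sums over $j$ below run over $N\le j<2N$.

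**Range (b), $p<1$.** Choose $z_{j,n}\in Z_{j,n}$. Put
$$h_n=v(4N)\delta_{2^nz_{n,n}}\ \text{ if }t\le p,\qquad h_n=N^{-1/t}v(4N)\sum_j\delta_{2^nz_{j,n}}\ \text{ if }t>p.$$
Then $\|h_n\|_{\mathcal H}\le1$. All output cubes are disjoint, so $\|S_hf\|_{p,q}=\|(\beta_nN^\gamma v(4N))_n\|_p$. This gives $(S_\gamma)$.

**Range (c), $p=1$.** Here $\gamma=\max(0,\frac1q-\frac1t,\frac1u-\frac1t)$. Consider
$$h_n^{(1)}=v(4N)\pi_{n,Z_n},\qquad h_n^{(2)}=\frac{v(4N)}{N^{1/t}}\sum_j\pi_{n,Z_j},\qquad h_n^{(3)}=\frac{v(4N)}{N^{1/t+1/u'}}\sum_j\pi_{n,Z_{j,n}}.$$
By (13), their $\mathcal H$ norms are uniformly bounded. Integrating (12) over disjoint sets gives
$$\|S_{h^{(1)}}f\|_{1,q}\gtrsim\sum_n\beta_nv(4N),\qquad\|S_{h^{(3)}}f\|_{1,q}\gtrsim\sum_n\beta_nN^{1/u-1/t}v(4N),$$
$$\|S_{h^{(2)}}f\|_{1,q}\gtrsim\sum_NN^{1-1/t}v(4N)\|\beta\|_{\ell^q([N,2N))}\ge\sum_n\beta_nN^{1/q-1/t}v(4N).$$
Together these give $(S_\gamma)$.

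**Range (e).** We use Park's example from [P1, §7.5], with general coefficients. Choose distinct nonzero lattice points $z_n$ with nonnegative coordinates and $|z_n|_\infty\le n^{1/d}$. Put
$$h_n=n^{-1/u'}v(2n)\pi_{n,\{z_n\}}.$$
This is supported in one annulus $A_l$ with $l\le2n$, and $\|h_n\|_{\mathcal H}\lesssim1$ by (13). By (12),
$$\|S_hf\|_{p,q}\gtrsim\big\|\big(\beta_nn^{-1/u'}v(2n)\big)_n\big\|_p .$$
This gives $(S_{-1/u'})$ and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Let $\alpha>\alpha_0$. Choose $\alpha_1$ with $1/\rho-1/u'<\alpha_1<\alpha-1/t'$. By Hölder's inequality, the norm with index $t$ and weight $(1+l)^\alpha$ dominates the norm with index $1$ and weight $(1+l)^{\alpha_1}$. The latter weight is admissible by Theorem 1(e).

Conversely, let $w$ be admissible. Then $v\in\ell^{t'}$ by §4.1. By duality assume $p<q$. Fix a power of two $N$, let $L=2^{2N}$, and use the kernels $h_n^{(3)}$ for $N\le n<2N$. For these $n$ take $f_n=\chi_E$, where
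$$E=\{z\in\mathbb Z^d:|z|_\infty\le2L,\ z_1\equiv0\ \mathrm{mod}\ N\}+Q_0 .$$
Then $\|f\|_{p,q}\approx N^{-1/\rho}L^{d/p}$.

Every lattice point $z$ with $|z|_\infty\le L$ satisfies $z_1\equiv n$ mod $N$ for one such $n$. For this $n$ and all $j$, we have $z-Z_{j,n}+Q_0\subset E$. So (12) gives
$$h_n^{(3)}\star f_n\gtrsim N^{1/u-1/t}v(4N)\quad\text{on }z+Q'.$$
Hence $\|S_{h^{(3)}}f\|_{p,q}\gtrsim N^{1/u-1/t}v(4N)L^{d/p}$, and $N^{\alpha_0}v(4N)\lesssim\mathbf C$. By monotonicity, $w(l)\gtrsim l^{\alpha_0}$. ∎

## References

The results of [BS], [S] and [CS] are quoted as stated in [P1] and [GP].

[BGX] T. Bai, P. Guo, J. Xu, *Sharp Herz conditions and optimal weight dependence for Fourier multipliers on matrix-weighted Besov spaces*, arXiv:2612.04924.

[BS] A. Baernstein II, E. T. Sawyer, *Embedding and multiplier theorems for $H^p(\mathbb R^n)$*, Mem. Amer. Math. Soc. 53 (1985), no. 318.

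[CS] M. Christ, A. Seeger, *Necessary conditions for vector-valued operator inequalities in harmonic analysis*, Proc. London Math. Soc. 93 (2006), 447–473.

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

[GP] L. Grafakos, B. J. Park, *Sharp Hardy space estimates for multipliers*, arXiv:1912.01749.

[GS] L. Grafakos, L. Slavíková, *A sharp version of the Hörmander multiplier theorem*, arXiv:1706.06507.

[P1] B. J. Park, *Fourier multiplier theorems for Triebel–Lizorkin spaces*, Math. Z. 293 (2019); arXiv:1712.02015.

[P2] B. J. Park, *Fourier multipliers on a vector-valued function space*, arXiv:1904.12671.

[P3] B. J. Park, *Vector-valued estimates for shifted operators*, arXiv:2401.17785.

[P4] B. J. Park, *Some maximal inequalities on Triebel–Lizorkin spaces for $p=\infty$*, arXiv:1710.01400.

[S] A. Seeger, *Remarks on singular convolution operators*, Studia Math. 97 (1990), 91–114.
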